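# A half-step proof of the shifted cocycle condition for elliptic twistors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jimbo, Konno, Odake and Shiraishi wrote the twistors for elliptic quantum groups as infinite products of the universal $R$ matrix. Their main theorem says that the face type product $F(\lambda)$ satisfies the shifted cocycle condition, for every symmetrizable Kac–Moody algebra. We give a short proof. The factors of $(\Delta\otimes\mathrm{id})F(\lambda)$ form a single orbit of a square root of the shift operator. Once this is noticed, the theorem follows from one application of $\mathcal R\Delta=\Delta'\mathcal R$. The argument also covers the vertex type. There we show that the original product needs an additional Cartan factor, which we give explicitly.

## 1 Introduction

### 1.1 Elliptic algebras and twistors

Elliptic quantum groups come in two families, of face type and of vertex type. Following work of Babelon, Bernard and Billey [1] on $U_q(\mathfrak{sl}_2)$, Frønsdal [2] recognized both families as quasi-Hopf twists of quantum affine algebras. What is required of the twistor is the shifted cocycle condition

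$$F^{(12)}(\lambda)\,(\Delta\otimes\mathrm{id})F(\lambda)=F^{(23)}(\lambda+h^{(1)})\,(\mathrm{id}\otimes\Delta)F(\lambda).\tag{1.1}$$

It implies the dynamical Yang–Baxter equation for the twisted $R$ matrix. Jimbo, Konno, Odake and Shiraishi [3] solved (1.1) by the product

$$F(\lambda)=\cdots F_3F_2F_1,\qquad F_k=(\varphi_\lambda^k\otimes\mathrm{id})\bigl(q^T\mathcal R\bigr)^{-1},\tag{1.2}$$

whose ingredients are recalled in Section 2.

### 1.2 Earlier proofs

Four ways of establishing (1.1) are known to us.

The proof in [3] derives a two-parameter family of Yang–Baxter equations for the $F_k$. It then reorders the product by induction, through a sequence of identities that interpolate between the two sides of (1.1).

Arnaudon, Buffenoir, Ragoucy and Roche [4] treat finite-dimensional $\mathfrak g$. They express the two coproducts of a truncated product as powers of two elements, and show by the Yang–Baxter equation that these elements commute. They then pass to the limit in products whose factors depend on the truncation. They also characterize the twistor by a linear equation.

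Etingof, Schedler and Schiffmann [5] introduce a left and a right three-component version of that equation. They prove that the two corresponding operators commute, that both sides of (1.1) solve both equations, and that a common solution is unique. Later work follows this scheme [6, 7, 8].

Finally, the cocycle condition for the fusion operator of Etingof and Varchenko [9] expresses the associativity of composing intertwiners of Verma modules. To reach (1.2) by this route, one must construct the intertwiners and prove that the fusion operator satisfies the linear equation; see [10].

### 1.3 The present work

We study the single element $G=(\Delta\otimes\mathrm{id})F(\lambda)$. Under $\Delta\otimes\mathrm{id}$ each $F_k$ splits into two factors. We observe that one homomorphism $\theta$, a modified flip of the first two tensor components, sends each of these factors to the next. Thus

$$G=\cdots\theta^2(D_1)\,\theta(D_1)\,D_1=\theta(G)\,D_1 .$$

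On the image of $\Delta$, the flip is conjugation by $\mathcal R$. This turns the last equality into

$$F_1^{(12)}\,G=(\varphi_\lambda\otimes\mathrm{id}\otimes\mathrm{id})(G)\cdot(\mathrm{id}\otimes\Delta)F_1,\tag{1.3}$$

and iterating (1.3) gives (1.1). The intertwining property of $\mathcal R$ is applied once, to the whole product. No reordering by the Yang–Baxter equation, commuting pair of operators, uniqueness statement or representation theory is needed.

Equation (1.3) is a form of the left three-component equation of [5]. Our contribution is its direct derivation. The mechanism is modelled on Smirnov's observation that $R$ matrix symmetry and cyclicity together imply the $q$-KZ equation; see [11]. We have not seen it applied to the product (1.2).

For the vertex type, [3] states the analogous theorem and omits the details of the proof. With the normalization chosen there, the statement fails at first order (Proposition 3.1). We prove it after multiplying the product by a constant factor $q^Y$ with $Y\in\mathfrak h\otimes\mathfrak h$. Factors of this kind already occur in the twists of [5].

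Section 2 contains the definitions, the two theorems and their proofs. Section 3 illustrates $\theta$ for $\mathfrak{sl}_2$ and shows that $q^Y$ cannot be dropped.

## 2 Quasi-Hopf twistors

### 2.1 Quantum groups

We keep the conventions of [3]. Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra. Its Cartan subalgebra $\mathfrak h$ is identified with $\mathfrak h^*$ by an invariant form $(\ ,\ )$. Write $\alpha_i$ for the simple roots, $Q^+=\sum_i\mathbb Z_{\ge0}\alpha_i$, and $T=\sum_l h_l\otimes h^l$ for dual bases $\{h_l\},\{h^l\}$ of $\mathfrak h$.

Let $U=U_q(\mathfrak g)$ be the quantum group over $\mathbb C[[\hbar]]$, with $q=e^\hbar$. Algebras and tensor products are $\hbar$-adically completed. The generators are $h\in\mathfrak h$ and $e_i,f_i$, of weights $\alpha_i,-\alpha_i$. With $t_i=q^{\alpha_i}$, the coproduct is

$$\Delta(h)=h\otimes1+1\otimes h,\qquad \Delta(e_i)=e_i\otimes1+t_i\otimes e_i,\qquad \Delta(f_i)=f_i\otimes t_i^{-1}+1\otimes f_i .$$

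The counit $\varepsilon$ vanishes on the generators. Let $B$ be the closed subalgebra generated by $\mathfrak h$ and the $e_i$, so that $\Delta(B)\subset B\otimes B$. Let $\sigma$ be the flip, and $\Delta'=\sigma\circ\Delta$.

The only result we quote is the existence of the universal $R$ matrix [12, 13]. It is a formal sum

$$\mathcal R=q^{-T}\sum_{\beta\in Q^+}R_\beta,\qquad R_0=1,\qquad R_\beta\in B\otimes U\ \text{ of weight }(\beta,-\beta),\tag{2.1}$$

which satisfies, weight by weight,

$$\mathcal R\,\Delta(a)=\Delta'(a)\,\mathcal R\qquad(a\in U),\tag{2.2}$$

$$(\Delta\otimes\mathrm{id})\mathcal R=\mathcal R^{(13)}\mathcal R^{(23)},\qquad(\mathrm{id}\otimes\Delta)\mathcal R=\mathcal R^{(13)}\mathcal R^{(12)},\tag{2.3}$$

$$(\varepsilon\otimes\mathrm{id})\mathcal R=(\mathrm{id}\otimes\varepsilon)\mathcal R=1.\tag{2.4}$$

### 2.2 Face type twistors

Choose $\rho\in\mathfrak h$ with $(\rho,\alpha_i)=\frac12(\alpha_i,\alpha_i)$. The automorphism $\varphi_\lambda=\mathrm{Ad}\bigl(q^{\sum_lh_lh^l+2(\lambda-\rho)}\bigr)$ acts on $B$ by

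$$\varphi_\lambda(h)=h,\qquad\varphi_\lambda(e_i)=x_i\,e_it_i^2,\qquad x_i=q^{2(\lambda,\alpha_i)}.$$

As in [3], the $x_i$ are treated as formal variables. Then $\varphi_\lambda$ is an endomorphism of $B[[x]]$, linear over the $x_i$, and the shift $\lambda\mapsto\lambda+h^{(1)}$ is the substitution $x_i\mapsto x_i\,(t_i^{(1)})^2$. We write $\mathfrak m$ for the ideal generated by the formal variables. All limits below are $\mathfrak m$-adic.

**Definition 2.1 (Face type twistor [3]).**

$$F(\lambda)=\cdots F_3F_2F_1,\qquad F_k=(\varphi_\lambda^k\otimes\mathrm{id})\bigl(q^T\mathcal R\bigr)^{-1}.$$

By (2.1) we have $F_k\equiv1\bmod\mathfrak m^k$, so the product converges in $(B\otimes U)[[x]]$.

**Theorem 2.2** ([3, Theorem 2.2]). *The twistor $F(\lambda)$ satisfies (1.1), and $(\varepsilon\otimes\mathrm{id})F(\lambda)=(\mathrm{id}\otimes\varepsilon)F(\lambda)=1$.*

The proof is in subsection 2.4. It does not depend on subsection 2.3.

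### 2.3 Vertex type twistors

Let $\mathfrak g=\widehat{\mathfrak{sl}}_n$ with $n\ge2$ and $i\in\mathbb Z/n\mathbb Z$. Put $c=\sum_i\alpha_i$, and let $\rho$ be the sum of the fundamental weights. Then

$$(\rho,\alpha_i)=1,\qquad(c,c)=0,\qquad(c,\rho)=n,\qquad(\rho,\rho)=\frac{n(n^2-1)}{12}.$$

Let $\tau$ be the automorphism of $U$ that fixes $\rho$ and sends $e_i,f_i,\alpha_i$ to $e_{i+1},f_{i+1},\alpha_{i+1}$. Set

$$\widetilde\varphi_r=\tau\circ\mathrm{Ad}\bigl(q^{2(r+c)\rho/n}\bigr),\qquad\widetilde T=\frac1n\Bigl(\rho\otimes c+c\otimes\rho-\frac{n^2-1}{12}\,c\otimes c\Bigr),$$

$$E_k=(\widetilde\varphi_r^{\,k}\otimes\mathrm{id})\bigl(q^{\widetilde T}\mathcal R\bigr)^{-1}.$$

There is now one formal variable, $x=q^{2r/n}$. By (2.1),

$$E_k\equiv q^{Z_k}\bmod\mathfrak m^k,\qquad Z_k=(\tau^k\otimes\mathrm{id})(T-\widetilde T).\tag{2.5}$$

On $\mathfrak h$, the operator $\frac1n\sum_{k=1}^n\tau^k$ is the orthogonal projection onto $\mathbb Cc\oplus\mathbb C\rho$, and $\widetilde T$ is the canonical element of this plane. Hence $Z_1+\dots+Z_n=0$, and the following limit exists.

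**Definition 2.3 (Vertex type twistor).**

$$E(r)=\lim_{N\to\infty,\ n\mid N}E_N\cdots E_1,\qquad\widehat E(r)=q^YE(r),\qquad Y=-\frac1n\sum_{k=1}^nk\,Z_k .$$

The product $E(r)$ is the one considered in [3]. Put $Y_k=(\tau^k\otimes\mathrm{id})Y$. From $Z_1+\dots+Z_n=0$ and the invariance of $T,\widetilde T$ under $\tau\otimes\tau$, we get

$$Y_{k-1}-Y_k=Z_k,\qquad(\tau\otimes\tau)Y=Y.\tag{2.6}$$

**Theorem 2.4.** *We have*

$$\widehat E^{(12)}(r)\,(\Delta\otimes\mathrm{id})\widehat E(r)=\widehat E^{(23)}(r+c^{(1)})\,(\mathrm{id}\otimes\Delta)\widehat E(r),\tag{2.7}$$

*and $(\varepsilon\otimes\mathrm{id})\widehat E(r)=(\mathrm{id}\otimes\varepsilon)\widehat E(r)=1$.*

### 2.4 Proof of the shifted cocycle condition

The two lemmas below hold for both types, with the following dictionary. Only its first row is needed for Theorem 2.2.

| | $\varphi$ | $\Omega$ | $\tau$ | $x_i$ | $\kappa_i$ | $F_k$ |
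|---|---|---|---|---|---|---|
| face | $\varphi_\lambda$ | $T$ | $\mathrm{id}$ | $x_i$ | $t_i$ | $F_k$ |
| vertex | $\widetilde\varphi_r$ | $\widetilde T$ | $\tau$ | $x$ | $q^{c/n}$ | $E_k$ |

Put $C=q^\Omega\mathcal R$, $\omega=\mathrm{Ad}(q^\Omega)$ and $\varphi_1=\varphi\otimes\mathrm{id}$. Then $F_k=\varphi_1^k(C^{-1})$, and

$$\varphi(h)=\tau(h),\quad\varphi(e_i)=x_i\,\tau(e_i)\kappa_i^2,\quad\omega(e_i\otimes1)=e_i\otimes\kappa_i,\quad\omega(1\otimes e_i)=\kappa_i\otimes e_i.\tag{2.8}$$

Since $\Omega$ is fixed by $\sigma$, $\varphi\otimes\mathrm{id}$ and $\mathrm{id}\otimes\varphi$, these three maps commute with $\omega$. Define the *half step* to be the algebra endomorphism

$$\theta=\varphi_1\circ\omega\circ\sigma$$

of $(B\otimes B)[[x]]$. Its square is $\theta^2=(\varphi\otimes\varphi)\circ\omega^2$. On triple tensor products, $\varphi_1$, $\omega$ and $\theta$ act as the identity in the third component.

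**Lemma 2.5.** *For $a\in B[[x]]$,*

$$\theta^2\bigl(\Delta(a)\bigr)=\Delta\bigl(\varphi(a)\bigr),\tag{2.9}$$

$$F_1\cdot\theta\bigl(\Delta(a)\bigr)=\varphi_1\bigl(\Delta(a)\bigr)\cdot F_1.\tag{2.10}$$

*Proof.* It suffices to check (2.9) on generators. It is clear for $h\in\mathfrak h$. For $e_i$, both sides equal $x_i\,\Delta(\tau(e_i))\,(\kappa_i^2\otimes\kappa_i^2)$ by (2.8).

By (2.2) we have $C^{-1}\cdot\omega(\Delta'(a))=\Delta(a)\cdot C^{-1}$. Applying $\varphi_1$ gives (2.10). ∎

For $k\ge1$, set

$$D_{2k-1}=\omega^{2k-1}\bigl(F_k^{(13)}\bigr),\qquad D_{2k}=\omega^{2k}\bigl(F_k^{(23)}\bigr).$$

The definition of $\theta$ gives

$$\theta(D_m)=D_{m+1}\qquad(m\ge1).\tag{2.11}$$

**Lemma 2.6.** *We have*

$$(\Delta\otimes\mathrm{id})F_k=D_{2k}D_{2k-1},\qquad(\mathrm{id}\otimes\Delta)F_1=F_1^{(12)}D_1.\tag{2.12}$$

*Moreover, $D_{2k}$ is obtained from $F_k^{(23)}$ by the shift $\lambda\mapsto\lambda+h^{(1)}$, respectively $r\mapsto r+c^{(1)}$.*

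*Proof.* Since $C$ has total weight zero, $C^{(13)}$ commutes with $\Omega^{(12)}+\Omega^{(23)}$. So (2.3) reads

$$(\Delta\otimes\mathrm{id})C=\omega^{-1}\bigl(C^{(13)}\bigr)\,C^{(23)},\qquad(\mathrm{id}\otimes\Delta)C=\omega\bigl(C^{(13)}\bigr)\,C^{(12)}.$$

Invert both equalities. Apply $\theta^{2k}$ to the first, using (2.9), and apply $\varphi_1$ to the second. This gives (2.12).

The term of $F_k^{(23)}$ indexed by $\beta=\sum m_i\alpha_i$ depends on the formal variables through the factor $\prod x_i^{km_i}$. By (2.8), $\omega^{2k}$ multiplies this term by $\prod(\kappa_i^{(1)})^{2km_i}$. This is the substitution $x_i\mapsto x_i(\kappa_i^{(1)})^2$, which is the stated shift. ∎

*Proof of Theorem 2.2.* Let $G=(\Delta\otimes\mathrm{id})F(\lambda)$. By (2.12), $G=\cdots D_3D_2D_1$. Hence, by (2.11),

$$G=\theta(G)\,D_1.\tag{2.13}$$

Multiply on the left by $F_1^{(12)}$, and use (2.10) and then (2.12):

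$$F_1^{(12)}\,G=\varphi_1(G)\,F_1^{(12)}D_1=\varphi_1(G)\cdot(\mathrm{id}\otimes\Delta)F_1 .$$

Applying $\varphi_1^{k-1}$ gives $F_k^{(12)}\varphi_1^{k-1}(G)=\varphi_1^k(G)\cdot(\mathrm{id}\otimes\Delta)F_k$. Therefore

$$(F_N\cdots F_1)^{(12)}\,G=\varphi_1^N(G)\cdot(\mathrm{id}\otimes\Delta)(F_N\cdots F_1).\tag{2.14}$$

The map $\varphi_1^N$ fixes each $D_{2k}$. It sends $D_{2k-1}$ to $\omega^{2k-1}(F_{k+N}^{(13)})$, which is $1$ modulo $\mathfrak m^N$. By Lemma 2.6,

$$\varphi_1^N(G)\equiv\cdots D_6D_4D_2=F^{(23)}(\lambda+h^{(1)})\mod\mathfrak m^N .$$

Letting $N\to\infty$ in (2.14) gives (1.1). The counit identities follow from (2.4) and $\varepsilon\circ\varphi=\varepsilon$. ∎

*Proof of Theorem 2.4.* We repeat the argument and keep track of the constant terms (2.5). The integers $M,N$ run through multiples of $n$. Let

$$G=(\Delta\otimes\mathrm{id})\widehat E(r)=q^{Y^{(13)}+Y^{(23)}}\lim_M D_{2M}\cdots D_1 .$$

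The map $\theta$ sends the prefactor to $q^{Y_1^{(13)}+Y^{(23)}}$. By (2.5) and (2.6), $D_{2M+1}$ tends to $q^{Y^{(13)}-Y_1^{(13)}}$. Thus (2.13) holds again, and with it (2.14).

It remains to find the limit of $\varphi_1^N(G)$. Put $S_k=q^{Y^{(12)}+Y_k^{(13)}}$. By (2.5) and (2.6),

$$\varphi_1^N(D_{2k-1})\equiv S_k^{-1}S_{k-1}\mod\mathfrak m^N .$$

We claim that $S_k$ commutes with $D_{2k}$. Indeed, if $Y=\sum_j a_j\otimes b_j$, then (2.6) gives

$$Y^{(12)}+Y_k^{(13)}=\sum_j\tau^k(a_j)\otimes\bigl(\tau^k(b_j)\otimes1+1\otimes b_j\bigr),$$

and $E_k$ commutes with $\tau^k(h)\otimes1+1\otimes h$ for every $h\in\mathfrak h$. So the product telescopes:

$$\varphi_1^N(D_{2M}\cdots D_2D_1)\equiv S_M^{-1}\,D_{2M}\cdots D_4D_2\,S_0\mod\mathfrak m^N .$$

Here $S_M=S_0=(\mathrm{id}\otimes\Delta)q^Y$, and $\varphi_1^N$ fixes the prefactor of $G$. By Lemma 2.6,

$$\lim_N\varphi_1^N(G)=q^{-Y^{(12)}}\,\widehat E^{(23)}(r+c^{(1)})\,(\mathrm{id}\otimes\Delta)q^Y .$$

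Let $N\to\infty$ in (2.14) and multiply on the left by $q^{Y^{(12)}}$. The result is (2.7). The counit identities follow as before. ∎

## 3 Examples

### 3.1 The face type for $\mathfrak{sl}_2$

For $\mathfrak g=\mathfrak{sl}_2$ one has $(q^T\mathcal R)^{-1}=\exp_{q^{-2}}\bigl((q-q^{-1})\,et^{-1}\otimes tf\bigr)$, with the $q$-exponential of [3, Section 3.1]. Hence

$$D_m=\exp_{q^{-2}}\bigl((q-q^{-1})\,u_m\otimes tf\bigr),$$

where $u_1,u_2,\dots$ is the $\theta$-orbit

$$x\,et\otimes t\ \longmapsto\ x\,t^2\otimes et\ \longmapsto\ x^2\,et^3\otimes t^3\ \longmapsto\ x^2\,t^4\otimes et^3\ \longmapsto\ \cdots .$$

Under $\varphi_1^N$ the odd terms acquire a factor $x^N$ and vanish in the limit. The even terms $u_{2k}=(xt^2)^k\otimes et^{2k-1}$ are unchanged, and they display the dynamical shift.

### 3.2 The vertex type for $\widehat{\mathfrak{sl}}_n$

**Proposition 3.1.** *For every $n\ge2$, equation (2.7) is false if $\widehat E(r)$ is replaced by $E(r)$.*

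*Proof.* By (2.5), $E_N\cdots E_2\equiv q^{-Z_1}\bmod\mathfrak m^2$ when $n\mid N$. Hence

$$E(r)\equiv q^{-Z_1}E_1=\varphi_1\omega\bigl(q^{-T}\mathcal R^{-1}\bigr)\mod\mathfrak m^2 .$$

The terms of height one in (2.1) are $R_{\alpha_i}=-(q-q^{-1})\,e_it_i^{-1}\otimes t_if_i$. Therefore $q^{-T}\mathcal R^{-1}=1+(q-q^{-1})\sum_ie_i\otimes f_i+\cdots$. With $\kappa=q^{c/n}$, we obtain

$$E(r)\equiv1+(q-q^{-1})\,x\sum_i\kappa e_{i+1}\otimes\kappa f_i\mod\mathfrak m^2 .$$

Substitute this into the cocycle condition, and take the coefficient of $(q-q^{-1})x$ in weight $(\alpha_{i+1},-\alpha_i,0)$. The left and right hand sides give, respectively,

$$\kappa e_{i+1}\otimes\kappa f_i\otimes1\qquad\text{and}\qquad\kappa e_{i+1}\otimes\kappa f_i\otimes\kappa t_i^{-1}.$$

These differ, because $\alpha_i\ne c/n$. ∎

Thus [3, Theorem 2.5] should be read with $\widehat E(r)$ in place of $E(r)$.

For $n=2$ we have $Y=-\frac1{16}(\alpha_1-\alpha_0)\otimes(\alpha_1-\alpha_0)$. This tensor is symmetric. On two-dimensional evaluation modules it acts as $-\frac14\sigma^z\otimes\sigma^z$, which commutes with every matrix of eight-vertex form. The correction therefore leaves unchanged the Baxter $R$ matrix computed in [3, Section 3.3].

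## References

[1] O. Babelon, D. Bernard and E. Billey. A quasi-Hopf algebra interpretation of quantum 3j- and 6j-symbols and difference equations. *Phys. Lett. B*, 375:89–97, 1996.

[2] C. Frønsdal. Quasi-Hopf deformation of quantum groups. *Lett. Math. Phys.*, 40:117–134, 1997.

[3] M. Jimbo, H. Konno, S. Odake and J. Shiraishi. Quasi-Hopf twistors for elliptic quantum groups. *Transform. Groups*, 4:303–327, 1999. Statements and numbering are quoted from q-alg/9712029.

[4] D. Arnaudon, E. Buffenoir, E. Ragoucy and Ph. Roche. Universal solutions of quantum dynamical Yang–Baxter equations. *Lett. Math. Phys.*, 44:201–214, 1998. q-alg/9712037.

[5] P. Etingof, T. Schedler and O. Schiffmann. Explicit quantization of dynamical r-matrices for finite dimensional semisimple Lie algebras. *J. Amer. Math. Soc.*, 13:595–609, 2000. math/9912009.

[6] A. Okounkov and A. Smirnov. Quantum difference equation for Nakajima varieties. arXiv:1602.09007.

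[7] C. Negron. Small quantum groups associated to Belavin–Drinfeld triples. arXiv:1701.00283.

[8] T. Zhu. Quantum dynamical Weyl groups from quantum loop groups of arbitrary shuffle type. arXiv:2606.14262.

[9] P. Etingof and A. Varchenko. Exchange dynamical quantum groups. *Commun. Math. Phys.*, 205:19–52, 1999.

[10] P. Etingof and O. Schiffmann. Lectures on the dynamical Yang–Baxter equations. math/9908064.

[11] M. Jimbo, T. Kojima, T. Miwa and Y.-H. Quano. Smirnov's integrals and quantum Knizhnik–Zamolodchikov equation of level 0. hep-th/9309118.

[12] V. G. Drinfeld. Quantum groups. *Proc. ICM, Berkeley*, pages 798–820, 1986.

[13] T. Tanisaki. Killing forms, Harish-Chandra isomorphisms, and universal R-matrices for quantum algebras. *Int. J. Mod. Phys.*, A7 supplement 1B:941–961, 1992.
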